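\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\law}{\mathrm{law}}
\newcommand{\Ins}{\mathrm{Ins}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ft}{\widetilde F}
\newcommand{\lambdacrit}{\lambda_{\mathrm{crit}}}
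\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\type{\langle}{\rangle}

\title[Tree recursions and finite networks]{Random tree recursions: what do the fixed points say about finite networks?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A recursive rule for colouring a Galton--Watson tree induces a map $\Psi$ on colour distributions. Some fixed points of $\Psi$ give the probabilities of sets of trees, and others, called rogue, do not. We give all of them a meaning by running the rule on a sparse random directed graph with $n$ vertices. The graph imitates the tree for only about $\log n$ steps. We prove that nonetheless, from every initial colouring and in every long time interval, however late, the colour distribution follows $\Psi$ at almost every step. For Kauffman's Boolean networks, this establishes the annealed recursion of Derrida and Pomeau on all time scales, and in particular on every attractor. We also show that the fixed points of $\Psi$ are exactly the colour distributions of near-equilibria of the network, and that a stable algorithm can find such a near-equilibrium if and only if the associated pivot tree is subcritical or critical. The proofs use counting, an entropy increment argument over time, and an overlap gap.
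\end{abstract}

\maketitle

\section{Introduction}

Say that a set of rooted trees obeys the \emph{at-least-two rule} if a tree belongs to it exactly when two or more of the subtrees hanging from its root do. For a Galton--Watson tree with $\Poi(\lambda)$ children, the probability $p$ of such a set solves
\begin{align}\label{eq:two}
  p=1-e^{-\lambda p}(1+\lambda p).
\end{align}
Above $\lambdacrit\approx 3.35$ there are three solutions. The smallest comes from the empty set, and the largest from the trees with an infinite binary subtree at the root. Spencer asked about the middle one. Johnson, Podder and Skerman \cite{JPS} showed that no measurable set of trees accounts for it, and they called such solutions \emph{rogue}. This tells us what the middle solution is not, and one would still like to know what it is.

Equation~\eqref{eq:two} also arises in a finite model. Let each of $n$ vertices choose $\Poi(\lambda)$ inputs uniformly at random, once and for all. Given a set of vertices $U_0$, let $U_{t+1}$ consist of the vertices with at least two inputs in $U_t$. Tracing inputs backwards from a vertex reveals a Galton--Watson tree. So if $U_0$ is a random set independent of the graph, the densities $\abs{U_t}/n$ are close to iterates of the right-hand side of \eqref{eq:two}.

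This reasoning expires after order $\log n$ steps, when the tree has used up the graph. It says nothing about the equilibrium or cycle that every trajectory eventually reaches, where $U_t$ is a function of the whole graph. Sets that depend on the graph really can violate the recursion. For instance, a positive fraction of the vertices are nobody's input, and we can add them to $U_0$ without changing $U_1$.

The difficulty is an old one. Kauffman \cite{Kauffman} introduced networks of this kind with random Boolean rules in 1969. Derrida and Pomeau \cite{DP} located their transition from order to chaos by pretending that the network is redrawn at each step. This \emph{annealed approximation} is routinely applied to attractors, long after its justification has run out.

\begin{question}\label{q}
Does the distributional recursion govern the finite network at late times? If so, which of its fixed points occur, and what distinguishes the rogue ones?
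\end{question}

\subsection{Summary of main results}
We answer Question~\ref{q} for all rules on finitely many colours. Write $\Psi$ for the map that the rule induces on colour distributions. In the example, it is the right-hand side of \eqref{eq:two}.

Our main result, Theorem~\ref{thm:main}, says that the recursion never expires. With high probability, every trajectory of the network follows $\Psi$ at all but a small fraction of the steps in every long time interval. The initial colouring may be chosen with full knowledge of the network, and the interval may be exponentially late or exponentially long. We assume no monotonicity, contraction or noise.

Next, every fixed point of $\Psi$ occurs (Theorem~\ref{thm:equilibria}). The middle solution of \eqref{eq:two} is the density of a set of vertices obeying the at-least-two rule at all but $O(\sqrt{n\log n})$ places. What sets it apart is that this set is far from unique (Corollary~\ref{cor:unique}) and that no stable algorithm can find one. In general, the pivot tree of \cite{JPS} gives the exact threshold for such algorithms (Theorem~\ref{thm:algorithms}).

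\subsection{Notation}\label{sec:notation}
Fix a set $\Sigma$ of $q$ colours, with $2\le q<\infty$, and let $D$ be the set of probability distributions on it. For distributions, $\abs{\,\cdot\,}$ is the $\ell^1$ norm. Given a finite set $S$ and $y\in S^n$, the \emph{type} $\type{y}$ is the empirical distribution of the entries of $y$. We write $d(y,y')$ for the fraction of coordinates at which $y$ and $y'$ differ. Entropy, mutual information and relative entropy are denoted $H$, $I$ and $\KL$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.

We use the following standard facts \cite[Chapter~11]{CT}. There are at most $(n+1)^{\abs{S}}$ types, and at most $e^{nH(\pi)}$ words have type $\pi$. A word with i.i.d.\ entries of law $\theta$ has a given type $\pi$ with probability between $(n+1)^{-\abs{S}}e^{-n\KL(\pi\|\theta)}$ and $e^{-n\KL(\pi\|\theta)}$. Pinsker's inequality states that $\KL(\pi\|\theta)\ge\frac12\abs{\pi-\theta}^2$.

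\subsection{Rules and fixed points}
A \emph{rule} is a random function $A\colon\Sigma^k\to\Sigma$, whose arity $k\ge0$ is also random. Our only assumption is that $\bar k=\E k<\infty$. The tree automata of \cite{JPS} are the rules for which $A$ is a symmetric function determined by $k$.

Let $\Psi(\mu)$ be the law of $A(a_1,\dots,a_k)$, where the $a_i$ are i.i.d.\ with law $\mu$ and independent of $A$. Coupling the arguments shows that $\abs{\Psi(\mu)-\Psi(\mu')}\le\bar k\abs{\mu-\mu'}$. Applying $A$ coordinatewise gives a rule on the colours $\Sigma^m$, whose distribution map we call $\Psi^{(m)}$.

Build a Galton--Watson tree by giving each vertex an independent copy of the rule and as many children as its arity. Let $\nu$ be a fixed point of $\Psi$. Colour level~$m$ i.i.d.\ from $\nu$, and apply the rules to colour the levels above it. These colourings are consistent in $m$, so they define a random colouring of the whole tree. We call $\nu$ \emph{interpretable} if the colour of the root is a measurable function of the tree and its rules, and \emph{rogue} otherwise. For tree automata this agrees with the original definition \cite[Proposition~2.2]{JPS}. Aldous and Bandyopadhyay \cite{AB} call the same property endogeny.

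\subsection{The pivot tree}
Let $\Sigma_\nu$ be the support of $\nu$. A vertex of the coloured tree is \emph{pivotal} if we can change the colour of the root by giving that vertex another colour from $\Sigma_\nu$ and recomputing its ancestors. These vertices form the \emph{pivot tree} of \cite{JPS}. If $\ell_m$ is the number of them at level~$m$, its growth rate is
\[
  \rho=\lim_{m\to\infty}(\E\ell_m)^{1/m}.
\]
Section~\ref{sec:algorithms} identifies this limit as the spectral radius of a finite matrix. The pivot tree is subcritical, critical or supercritical according as $\rho<1$, $\rho=1$ or $\rho>1$.

\subsection{The random network}
The network $G$ has vertices $1,\dots,n$. Independently for each vertex $v$, we draw a copy $A_v$ of the rule, with arity $k_v$, and independent uniform vertices $u_{v,1},\dots,u_{v,k_v}$, the \emph{inputs} of $v$. We call $A_v$ together with these inputs the \emph{data} of $v$. The network acts on colourings $x\in\Sigma^n$ by
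\[
  F(x)(v)=A_v\bigl(x(u_{v,1}),\dots,x(u_{v,k_v})\bigr).
\]
A \emph{trajectory} is a sequence with $x_{t+1}=F(x_t)$, and we put $\mu_t=\type{x_t}$.

A \emph{defect} of $x$ is a vertex at which $F(x)$ and $x$ differ, and an \emph{equilibrium} is a colouring without defects. A \emph{$(\nu,\eps)$-equilibrium} is a colouring $x$ with at most $\eps n$ defects and with $\abs{\type{x}-\nu}\le\eps$.

An \emph{algorithm} $\Aa$ is any measurable function of $G$ and an independent random seed, with values in $\Sigma^n$. Let $G^r$ be obtained from $G$ by redrawing the data of each vertex independently with probability $r$. The \emph{instability} of $\Aa$ is
\[
  \Ins(r)=\E\, d\bigl(\Aa(G),\Aa(G^r)\bigr),
\]
where both runs use the same seed.

\subsection{The main results}

\begin{thm}\label{thm:main}
For every $\eps>0$ there is an integer $L$ such that the following holds with high probability. For every initial colouring $x_0\in\Sigma^n$ and every $N\ge L$,
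\begin{align}\label{eq:main}
  \frac1N\sum_{t=0}^{N-1}\abs[\big]{\mu_{t+1}-\Psi(\mu_t)}\le\eps.
\end{align}
\end{thm}

Since $x_0$ is arbitrary, the time interval can start anywhere. Letting $N\to\infty$ bounds the average error around every cycle of $F$. The theorem also applies to $\Psi^{(m)}$, and then it describes the joint evolution of any $m$ trajectories.

\begin{cor}\label{cor:occupation}
Let $U\subseteq D$ be an open set that has full measure under every $\Psi$-invariant probability measure on $D$. For every $\eps>0$ there is an $L$ such that with high probability, for every trajectory and every $N\ge L$, we have $\mu_t\in U$ for all but $\eps N$ of the times $t<N$.
\end{cor}

Next we turn to individual fixed points.

\begin{thm}\label{thm:equilibria}\
\begin{enumerate}[(a)]
\item Let $\nu$ be a fixed point of $\Psi$. There is a constant $C$ such that with high probability, some colouring $x$ with $\abs{\type{x}-\nu}\le q/n$ has at most $C\sqrt{n\log n}$ defects. For large $n$, some such colouring is an exact equilibrium with probability at least $n^{-C}$.
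\item For every $\eps>0$ there is a $\delta>0$ such that with high probability, every colouring with at most $\delta n$ defects has type within $\eps$ of a fixed point of $\Psi$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:unique}
For a fixed point $\nu$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\nu$ is interpretable.
\item For every $\eps>0$ there is a $\delta>0$ such that with high probability, any two $(\nu,\delta)$-equilibria satisfy $d(x,x')\le\eps$.
\item For every $\eps>0$ there are $\delta>0$ and $L$ such that the following holds with high probability. If $N\ge L$ and the types of two trajectories stay within $\delta$ of $\nu$ up to time $N$, then $\frac1N\sum_{t<N}d(x_t,x_t')\le\eps$.
\end{enumerate}
\end{cor}

\begin{thm}\label{thm:algorithms}
Let $\nu$ be a fixed point whose pivot tree has growth rate $\rho$.
\begin{enumerate}[(a)]
\item If $\rho\le1$, then for every $\eps>0$ some algorithm finds a $(\nu,\eps)$-equilibrium with high probability. It uses a bounded number of rounds, in each of which every vertex reads its inputs, and it has $\Ins(r)=O(r)$ uniformly in $n$.
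\item If $\rho>1$, there are constants $\eps,c,C>0$ such that the following holds for all large $n$. If an algorithm finds a $(\nu,\eps)$-equilibrium with probability at least $p$, and $r=C\log(2/p)/n$ is at most $1$, then $\Ins(r)\ge cp^2$.
\end{enumerate}
\end{thm}

So in the supercritical case, redrawing a bounded expected number of vertices must change a positive fraction of a successful algorithm's output. This rules out local algorithms and polynomials of degree $o(n)$; see Remark~\ref{rmk:degree}. For two-colour automata, $\rho>1$ holds exactly for the rogue fixed points \cite[Theorem~1.7]{JPS}.

\subsection{Connections to other work}
Derrida and Weisbuch \cite{DW} and Hilhorst and Nijmeijer \cite{HN} justified the annealed approximation from random initial conditions, for times up to order $\log n$. \L uczak and Cohen \cite{LC} and Lynch \cite{Lynch} obtained rigorous results on late times for two-input networks in regimes where most vertices freeze. Chatterjee and Durrett \cite{CD} reached exponentially long times for a related process that receives fresh randomness at each step. We know of no earlier proof that the recursion holds at late times for the deterministic dynamics in the chaotic phase.

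Our counting estimates belong to the family of entropy inequalities developed by Bowen \cite{Bowen} and by Backhausz and Szegedy \cite{BS}. The choice of scales in Section~\ref{sec:time} imitates the strong regularity lemma \cite{AFKS}, in the entropic form of Tao \cite{Tao}. Lemma~\ref{lem:pinning} is the known pinning lemma \cite{Montanari,RT,CKPZ}. The new step is to turn a single exceptional trajectory into exponentially many, so that counting can exclude it.

Equilibria of random Boolean networks have been studied by physicists, by the cavity method in \cite{CLPWZ} and through their first two moments in \cite{MTBD}. We combine such moment calculations with concentration, as Frieze did for independent sets \cite{Frieze}. Theorem~\ref{thm:algorithms}(b) uses the overlap gap method \cite{GS,GJW} and the positive correlation argument of Huang and Sellke \cite{HS}. Here the method gives the exact threshold at each fixed degree. Warren \cite{Warren} used a linearisation like that of Section~\ref{sec:algorithms} to study endogeny on the binary tree.

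\subsection{Outline}
Section~\ref{sec:basic} records two basic properties of the network. We prove Theorem~\ref{thm:main} in Section~\ref{sec:trajectories}, treat equilibria in Section~\ref{sec:equilibria}, and treat algorithms in Section~\ref{sec:algorithms}. Section~\ref{sec:examples} applies the results to the at-least-two rule, to kernels, and to Kauffman networks. Section~\ref{sec:questions} lists what remains open.

\section{Basic properties of the network}\label{sec:basic}

The \emph{exploration} of $v$ to depth $J$ lists $v$, its inputs, their inputs, and so on for $J$ generations. Let $\deg(u)$ be the number of times that $u$ serves as an input.

\begin{lemma}\label{lem:geometry}
Fix $J$. There are a constant $C_0$ and a sequence $\kappa_n\to0$ such that with high probability:
\begin{enumerate}[(a)]
\item for all but $\kappa_nn$ vertices, the exploration to depth $J$ repeats no vertex;
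\item for all but $\kappa_nn^2$ ordered pairs of vertices, these explorations are disjoint;
\item $\sum_u\deg(u)^2\le C_0n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The explorations of two distinct vertices agree with two independent Galton--Watson trees until an input lands on a vertex already seen. The trees are finite up to depth $J$, so this happens with probability $o(1)$. Markov's inequality gives (a) and (b).

With high probability there are at most $(\bar k+1)n$ inputs in all. The sum in (c) is their number plus twice the number of pairs of inputs that coincide. Given the arities, the latter count is a sum of pairwise independent indicators with mean $O(n)$. Now apply Chebyshev's inequality.
\end{proof}

For a fixed colouring $x$, the entries of $F(x)$ are i.i.d.\ with law $\Psi(\type{x})$. This property alone restricts the possible equilibria.

\begin{lemma}\label{lem:static}
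For every finite set $S$ and $\eps>0$ there are $\delta,c_0>0$ and $n_0$ with the following property. Let $n\ge n_0$, and let $\Phi\colon S^n\to S^n$ be a random map. Suppose that for each $y$, the entries of $\Phi(y)$ are i.i.d.\ with a law $\Theta(\type{y})$ depending only on the type of $y$. Then with probability at least $1-e^{-c_0n}$, every $y$ with $d(y,\Phi(y))\le\delta$ satisfies $\abs{\type{y}-\Theta(\type{y})}\le\eps$.
\end{lemma}

\begin{proof}
Choose $\delta\le\eps/4$ so small that balls of radius $\delta$ in $S^n$ have at most $e^{n\eps^2/16}$ elements. Fix a type $\pi$ with $\abs{\pi-\Theta(\pi)}>\eps$, and let $Y$ have i.i.d.\ entries of law $\Theta(\pi)$. The expected number of $y$ of type $\pi$ with $d(y,\Phi(y))\le\delta$ equals the expected number of $y$ of type $\pi$ with $d(y,Y)\le\delta$. There are none of these unless $\abs{\type{Y}-\Theta(\pi)}\ge\eps/2$, which has probability at most $(n+1)^{\abs{S}}e^{-n\eps^2/8}$. The expectation is therefore at most $(n+1)^{\abs{S}}e^{-n\eps^2/16}$. Sum over $\pi$.
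\end{proof}

\section{Trajectories}\label{sec:trajectories}

Counting alone cannot prove Theorem~\ref{thm:main}. A violation of the recursion has an exponentially small probability, but there are exponentially many initial colourings to pay for it, and the same violation might persist at no further cost.

We get around this in three steps. First we bound the number of trajectories with given statistics. Next we consider random initial colourings with independent entries. These generate so many trajectories that they nearly exhaust the bound, leaving little to pay for violations. Finally, we show that averaging an arbitrary trajectory over suitable sets of times produces random colourings of this kind.

\subsection{Two counting estimates}
The \emph{history} of $v$ up to time $J$ is $x_{[0,J]}(v)=(x_0(v),\dots,x_J(v))$, so that $x_{[0,J]}$ is a word over the alphabet $\Sigma^{J+1}$. If $(a_0,\dots,a_J)$ has law $\pi$, write $\pi_j$ for the law of $a_j$, and set
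\[
  \mathcal S(\pi)=H(a_0\mid a_1,\dots,a_J)-\tfrac12\abs{\pi_1-\Psi(\pi_0)}^2.
\]

\begin{lemma}\label{lem:count}
Fix $J\ge1$. With high probability, for every type $\pi$ on $\Sigma^{J+1}$, the number of initial colourings with $\type{x_{[0,J]}}=\pi$ is at most $(n+1)^{q^{J+1}+1}e^{n\mathcal S(\pi)}$.
\end{lemma}

\begin{proof}
Let $\pi^-$ and $\pi^+$ be the laws of $(a_0,\dots,a_{J-1})$ and $(a_1,\dots,a_J)$, and let $\theta=\Psi^{(J)}(\pi^-)$. Fix a word $y$ of type $\pi$. It is the history of a trajectory if and only if, at each vertex $v$, the last $J$ coordinates of $y(v)$ are obtained by applying $A_v$ to the first $J$ coordinates at the inputs of $v$. These events are independent, and their probabilities multiply to
\[
  \prod_{b\in\Sigma^J}\theta(b)^{n\pi^+(b)}=\exp\bigl(-nH(\pi^+)-n\KL(\pi^+\|\theta)\bigr).
\]
There are at most $e^{nH(\pi)}$ choices of $y$, and $H(\pi)-H(\pi^+)=H(a_0\mid a_1,\dots,a_J)$. The first marginals of $\pi^+$ and $\theta$ are $\pi_1$ and $\Psi(\pi_0)$, so $\KL(\pi^+\|\theta)\ge\frac12\abs{\pi_1-\Psi(\pi_0)}^2$. Thus the expected count is at most $e^{n\mathcal S(\pi)}$. Markov's inequality and a union bound over types finish the proof.
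\end{proof}

The second estimate says that whatever is rare for the histories of random vertices is also rare for the histories of the inputs of a vertex. It matters that the bound does not depend on the length of the histories.

\begin{lemma}\label{lem:transfer}
Fix $L,K\ge1$ and $\gamma\in(0,1)$, and let $S=\Sigma^L$. With high probability, the following holds for every trajectory and every $B\subseteq\bigcup_{k\le K}S^k$. Put $y=x_{[0,L-1]}$. If $\type{y}^{\otimes k}(B\cap S^k)\le\gamma$ for all $k\le K$, then the fraction of vertices $v$ with $(y(u_{v,1}),\dots,y(u_{v,k_v}))\in B$ is at most
\[
  \alpha(\gamma)=\frac{\log(4q)}{\log(1/\gamma)}.
\]
\end{lemma}

\begin{proof}
Fix a type $\pi$ and a set $B$ satisfying the hypothesis for $\pi$. Let $z_1,z_2,\dots$ be i.i.d.\ with law $\pi$, independent of the rule $A$. For $a\in S$, let $\mathcal E_a$ be the event that $a_{t+1}=A(z_{1,t},\dots,z_{k,t})$ for $0\le t<L-1$, and put
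\[
  w(a)=\E\Bigl[\1_{\mathcal E_a}\bigl(1+\gamma^{-1}\1\{(z_1,\dots,z_k)\in B\}\bigr)\Bigr].
\]
Exactly $q$ of the events $\mathcal E_a$ occur, one for each value of $a_0$. Hence $\sum_aw(a)\le2q$.

Now fix $y$ of type $\pi$. By independence and Markov's inequality, the probability that $y$ is the history of a trajectory violating the conclusion is at most $\gamma^{\alpha(\gamma)n}\prod_vw(y(v))$. The sum of this over $y$ is at most $(4q)^{-n}(2q)^n=2^{-n}$. There are polynomially many types and boundedly many sets $B$.
\end{proof}

\subsection{Random colourings}
A \emph{profile} is an element $p\in D^n$, which we regard as the law of a colouring with independent entries. Put $\bar p=\frac1n\sum_vp(v)$ and $\norm{p-p'}=\frac1n\sum_v\abs{p(v)-p'(v)}$. The network acts on profiles: let $\Ft(p)(v)$ be the law of $A_v$ applied to independent colours with laws $p(u_{v,1}),\dots,p(u_{v,k_v})$. By Lemma~\ref{lem:geometry}(c) and the Cauchy--Schwarz inequality, with high probability all profiles satisfy
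\begin{align}\label{eq:holder}
  \norm{\Ft(p)-\Ft(p')}\le\frac1n\sum_u\deg(u)\abs{p(u)-p'(u)}\le\bigl(2C_0\norm{p-p'}\bigr)^{1/2}.
\end{align}

Given profiles $p^0,\dots,p^J$, choose a uniform vertex $V$. Given $V$, choose independent colours $a_0,\dots,a_J$ with laws $p^0(V),\dots,p^J(V)$. Define
\begin{align}\label{eq:info}
  \mathcal I(p^0,\dots,p^J)=I(V;a_0,\dots,a_J)=H(a_0,\dots,a_J)-\sum_{j=0}^JH(a_j\mid V).
\end{align}
This quantity bounds the total violation of the recursion.

\begin{prop}\label{prop:profiles}
For every $J\ge1$ there is a $\delta>0$ such that the following holds with high probability. Whenever $\norm{p^{j+1}-\Ft(p^j)}\le\delta$ for all $j<J$,
\begin{align}\label{eq:profiles}
  \sum_{j=0}^{J-1}\tfrac12\abs{\bar p^{\,j+1}-\Psi(\bar p^{\,j})}^2\le\mathcal I(p^0,\dots,p^J)+1.
\end{align}
\end{prop}

\begin{proof}
Fix a network satisfying Lemma~\ref{lem:geometry} for $J$ and Lemma~\ref{lem:count} for $1,\dots,J$. All terms $o(1)$ below are uniform over such networks and over profiles.

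Suppose first that $p^{j+1}=\Ft(p^j)$ exactly, and let $\pi$ be the law of $(a_0,\dots,a_J)$. Draw a colouring $X_0$ with independent entries of laws $p^0(v)$, and let $X_0,X_1,\dots$ be its trajectory. The colour $X_j(v)$ is a function of $X_0$ on generation $j$ of the exploration of $v$. So if that exploration repeats no vertex, then $X_0(v),\dots,X_J(v)$ are independent, with laws $p^0(v),\dots,p^J(v)$. Vertices with disjoint explorations have independent histories. It follows that each coordinate of $\type{X_{[0,J]}}$ has mean within $\kappa_n$ of the corresponding coordinate of $\pi$, and variance at most $\kappa_n$.

Thus with probability $1-o(1)$, the colouring $X_0$ lies in the set $\mathcal X$ of colourings whose histories have type within $o(1)$ of $\pi$. As $\mathcal S$ is uniformly continuous, Lemma~\ref{lem:count} gives $\log\abs{\mathcal X}\le n\mathcal S(\pi)+o(n)$. Therefore
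\[
  nH(a_0\mid V)=H(X_0)\le\log2+\log\abs{\mathcal X}+\P[X_0\notin\mathcal X]\,n\log q\le n\mathcal S(\pi)+o(n).
\]
The same argument applies to $p^j,\dots,p^J$ for each $j<J$. Rearranged, it says that
\[
  \tfrac12\abs{\bar p^{\,j+1}-\Psi(\bar p^{\,j})}^2\le H(a_j\mid a_{j+1},\dots,a_J)-H(a_j\mid V)+o(1).
\]
Sum over $j<J$, and add the nonnegative term $H(a_J)-H(a_J\mid V)$ on the right. By the chain rule we obtain \eqref{eq:profiles}, with $o(1)$ in place of $1$.

In general, \eqref{eq:holder} shows that $\max_j\norm{p^j-\Ft^j(p^0)}$ tends to $0$ with $\delta$, uniformly in $n$. Both sides of \eqref{eq:profiles} are uniformly continuous in the profiles, also uniformly in $n$. For the right side this follows from \eqref{eq:info}, since entropy is uniformly continuous on distributions over a fixed finite set. So a small enough $\delta$ changes the difference of the two sides by at most $1/2$.
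\end{proof}

\subsection{Averaging over time}\label{sec:time}
We will observe a trajectory at a random time and condition on a bounded amount of information about that time. The next lemma lets us make the colours of most tuples of vertices nearly independent.

\begin{lemma}\label{lem:pinning}
Let $Z(1),\dots,Z(n)$ be random variables in a finite set $S$, and let $c'$ be another random variable with finitely many values. Given $K\ge1$ and $\gamma>0$, let $s=K\lceil2K\gamma^{-4}\log\abs{S}\rceil$. There is a list of at most $s$ vertices with the following property. Let $c$ consist of $c'$ and the values of $Z$ on this list, and put
\[
  \Delta(w_1,\dots,w_k)=\E\,\abs[\Big]{\law\bigl(Z(w_1),\dots,Z(w_k)\mid c\bigr)-\bigotimes_{i=1}^k\law\bigl(Z(w_i)\mid c\bigr)}.
\]
Then for each $k\le K$, the average of $\Delta$ over all $k$-tuples of vertices is at most $\gamma^2$.
\end{lemma}

\begin{proof}
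Let $h_i$ be the average of $H(Z(w_{i+1})\mid c',Z(w_1),\dots,Z(w_i))$ over independent uniform vertices $w_1,w_2,\dots$. This is a nonincreasing sequence in $[0,\log\abs{S}]$. So some $i\le s$ has $h_i-h_{i+K}\le\gamma^4/(2K)$. Condition on $c'$ and $Z(w_1),\dots,Z(w_i)$. The relative entropy of the joint law of $Z(w_{i+1}),\dots,Z(w_{i+K})$ with respect to the product of its marginals has average
\[
  \sum_{l=0}^{K-1}(h_i-h_{i+l})\le\gamma^4/2.
\]
By the inequalities of Pinsker and Jensen, their $\ell^1$ distance has average at most $\gamma^2$. Fix $w_1,\dots,w_i$ doing no worse than average. Dropping vertices from a tuple can only decrease $\Delta$, which gives the cases $k<K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove \eqref{eq:main} for $N=L$ and all $x_0$, with $\eps/2$ in place of $\eps$. Indeed, an interval of length $N\ge L$ is covered by at most $2N/L$ intervals of length $L$, and each of these starts from some colouring.

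\smallskip\noindent\emph{Step 1: the constants.}
Fix a small $\eta\in(0,1)$. By compactness there is a finite set $\Nn\subset D$ such that each $\mu\in D$ has a \emph{rounding} $\hat\mu\in\Nn$ with $\hat\mu\ge e^{-\eta}\mu$ coordinatewise. Then $\abs{\hat\mu-\mu}\le2\eta$.

For each integer $M\ge1$, define the following in order:
\begin{itemize}
\item $J=\lceil(1+M\log\abs{\Nn})/\eta\rceil$;
\item $\delta$ as in Proposition~\ref{prop:profiles} for this $J$, and $\zeta=\eta\delta/J$;
\item $K\ge1$ with $\P[k>K]<\zeta/8$, and $\gamma\in(0,1)$ with $\gamma+2\alpha(\gamma)\le\zeta/2$;
\item $s$ as in Lemma~\ref{lem:pinning} for $K$, $\gamma$ and $S=\Sigma^{J+1}$;
\item $M^+=(M\abs{\Nn}q^s)^{J+1}$.
\end{itemize}
Let $M_0=1$ and $M_{i+1}=M_i^+$, and call $M_i$ \emph{relevant} if $i\le\eta^{-1}\log q$. Choose $L$ so that $2/L\le\min(\eta,\zeta/4)$ for every relevant $M$.

With high probability, for all relevant $M$ at once, the conclusions of Lemma~\ref{lem:transfer} and Proposition~\ref{prop:profiles} hold and at most $\zeta n/8$ vertices have $k_v>K$. Fix such a network and any trajectory $x_0,\dots,x_{L-1}$. From now on we read times modulo $L$, so that the relation $x_{t+1}=F(x_t)$ can fail only for $t=L-1$. Let $\tau$ be uniform on $\mathbb Z/L\mathbb Z$.

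\smallskip\noindent\emph{Step 2: two partitions of time.}
Define
\[
  \Hh_M=\min_b\ \frac1n\sum_vH\bigl(x_\tau(v)\mid b(\tau)\bigr),
\]
where $b$ ranges over functions on $\mathbb Z/L\mathbb Z$ with at most $M$ values. This is nonincreasing in $M$ and lies in $[0,\log q]$. So some relevant $M$ has
\begin{align}\label{eq:increment}
  \Hh_{M^+}\ge\Hh_M-\eta.
\end{align}
Fix this $M$, its associated constants, and a function $b$ attaining $\Hh_M$.

Apply Lemma~\ref{lem:pinning} with
\[
  Z(v)=(x_\tau(v),\dots,x_{\tau+J}(v)),\qquad c'=\bigl(b(\tau+j),\hat\mu_{\tau+j}\bigr)_{0\le j\le J}.
\]
The resulting variable $c$ is a function of $\tau$ with at most $M^+$ values. For each value of $c$, define profiles
\[
  p_c^j(v)=\law\bigl(x_{\tau+j}(v)\mid c\bigr),\qquad 0\le j\le J.
\]
Their averages are $\bar p_c^{\,j}=\E[\mu_{\tau+j}\mid c]$. Since $c$ determines $\hat\mu_{\tau+j}$,
\begin{align}\label{eq:track}
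  \abs{\bar p_c^{\,j}-\mu_{\tau+j}}\le4\eta.
\end{align}

\smallskip\noindent\emph{Step 3: the profiles nearly follow $\Ft$.}
The quantity $\Delta(w_1,\dots,w_k)$ depends on the $w_i$ only through their histories up to time $L-1$. Let $B$ be the set of tuples of such histories with $k\le K$ and $\Delta>\gamma$. By Lemma~\ref{lem:pinning} and Markov's inequality, $B$ satisfies the hypothesis of Lemma~\ref{lem:transfer}. So, apart from a fraction $\alpha(\gamma)+\zeta/8$ of the vertices, we have $k_v\le K$ and $\Delta(u_{v,1},\dots,u_{v,k_v})\le\gamma$.

For such a vertex and for $j<J$, the colour $x_{\tau+j+1}(v)$ equals $A_v$ applied to the inputs at time $\tau+j$, except with probability at most $1/L$. Hence
\[
  \E\,\abs{p_c^{j+1}(v)-\Ft(p_c^j)(v)}\le\gamma+2/L.
\]
Averaging over all vertices gives
\[
  \E\,\norm{p_c^{j+1}-\Ft(p_c^j)}\le\gamma+2/L+2\alpha(\gamma)+\zeta/4\le\zeta.
\]
By Markov's inequality, $p_c^0,\dots,p_c^J$ satisfy the hypothesis of Proposition~\ref{prop:profiles} except with probability $J\zeta/\delta=\eta$. The left side of \eqref{eq:profiles} never exceeds $2J$, so
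\begin{align}\label{eq:step3}
  \E\sum_{j<J}\tfrac12\abs{\bar p_c^{\,j+1}-\Psi(\bar p_c^{\,j})}^2\le\E\,\mathcal I(p_c^0,\dots,p_c^J)+1+2\eta J.
\end{align}

\smallskip\noindent\emph{Step 4: the profiles carry little information.}
Let $V$ be a uniform vertex independent of $\tau$. Given $(c,V)$, let $a_0,\dots,a_J$ be independent with laws $p_c^j(V)$. Then
\[
  \E\,\mathcal I(p_c^0,\dots,p_c^J)=H(a_0,\dots,a_J\mid c)-\sum_{j=0}^JH(a_j\mid V,c).
\]
For each $j$, the triple $(c,V,a_j)$ has the same law as $(c,V,x_{\tau+j}(V))$. Now $\tau+j$ is uniform, and $c$ is a function of it with at most $M^+$ values. By \eqref{eq:increment},
\[
  H(a_j\mid V,c)\ge\Hh_{M^+}\ge\Hh_M-\eta.
\]

To bound the first term, let $\theta_m(v)\in\Nn$ be the rounding of $\law(x_\tau(v)\mid b(\tau)=m)$, and let $\theta(v)$ be the list of these over all values $m$ of $b$. This list takes at most $\abs{\Nn}^M$ values. Since $c$ determines $b(\tau+j)$, the distribution $\theta_{b(\tau+j)}(V)$ is a function of $(\theta(V),c)$. Entropy is at most cross-entropy, so
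\[
  H(a_j\mid\theta(V),c)\le\E\Bigl[-\log\theta_{b(\tau+j)}(V)\bigl(x_{\tau+j}(V)\bigr)\Bigr]\le\Hh_M+\eta.
\]
Thus $H(a_0,\dots,a_J\mid c)\le M\log\abs{\Nn}+(J+1)(\Hh_M+\eta)$, and
\begin{align}\label{eq:step4}
  \E\,\mathcal I(p_c^0,\dots,p_c^J)\le M\log\abs{\Nn}+2\eta(J+1).
\end{align}

\smallskip\noindent\emph{Step 5: conclusion.}
By \eqref{eq:step4} and the choice of $J$, the right side of \eqref{eq:step3} is at most $7\eta J$. So for some $j<J$ we have $\E\abs{\bar p_c^{\,j+1}-\Psi(\bar p_c^{\,j})}\le\sqrt{14\eta}$. With \eqref{eq:track}, this gives
\[
  \E\,\abs{\mu_{\tau+j+1}-\Psi(\mu_{\tau+j})}\le\sqrt{14\eta}+4(1+\bar k)\eta.
\]
The left side is the average in \eqref{eq:main} for $N=L$, except that one term has been altered by reading times modulo $L$. That changes it by at most $2/L\le\eta$. Taking $\eta$ small completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:occupation}]
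Consider a sequence of finite sequences in $D$, whose lengths tend to infinity and whose average errors in the sense of \eqref{eq:main} tend to $0$. As $\Psi$ is continuous, every weak limit of their occupation measures is $\Psi$-invariant. It therefore gives no mass to the closed set $D\setminus U$. So any long enough sequence with small enough average error spends at most a fraction $\eps$ of its time outside $U$. Apply Theorem~\ref{thm:main}.
\end{proof}

\section{Equilibria}\label{sec:equilibria}

\begin{proof}[Proof of Theorem~\ref{thm:equilibria}]
Part (b) follows from Lemma~\ref{lem:static} with $\Phi=F$. By compactness, a distribution that $\Psi$ moves very little is close to a fixed point.

For (a), choose a type $\mu$ supported on $\Sigma_\nu$ with $\abs{\mu-\nu}\le q/n$. Let $Z$ count the equilibria of type $\mu$. Then
\[
  \E Z=\sum_{x:\type{x}=\mu}\ \prod_v\Psi(\mu)\bigl(x(v)\bigr),
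\]
which is the probability that a word with i.i.d.\ entries of law $\Psi(\mu)$ has type $\mu$. Both $\mu$ and $\Psi(\mu)$ are within $O(1/n)$ of $\nu$, so $\KL(\mu\|\Psi(\mu))=O(1/n)$. Hence $\E Z$ is at least a constant times $n^{-q}$.

A pair of equilibria is an equilibrium for the rule acting on $\Sigma^2$. By the same formula, the expected number of pairs of any given joint type is a probability, and so is at most $1$. Hence $\E Z^2\le(n+1)^{q^2}$. It follows that
\[
  \P[Z>0]\ge(\E Z)^2/\E Z^2\ge n^{-C}
\]
for some $C$ and all large $n$.

Let $Y$ be the least number of defects of a colouring of type $\mu$. Changing the data of one vertex changes $Y$ by at most $1$. By McDiarmid's inequality, $Y-\E Y$ and $\E Y-Y$ each reach $z\geq 0$ with probability at most $e^{-2z^2/n}$. Since $\P[Y=0]\ge n^{-C}$, we get $\E Y=O(\sqrt{n\log n})$. The upper tail bound finishes the proof.
\end{proof}

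\begin{proof}[Proof of Corollary~\ref{cor:unique}]
We use the bivariate uniqueness theorem \cite[Theorem~11]{AB}, in the form of \cite[Theorem~1]{MSS}. If $\nu$ is interpretable, then the iterates under $\Psi^{(2)}$ of any coupling of $\nu$ with itself converge to the diagonal coupling. If $\nu$ is rogue, then $\Psi^{(2)}$ fixes some other coupling $\pi$ of $\nu$ with itself.

Suppose $\nu$ is rogue. Theorem~\ref{thm:equilibria}(a), applied to $\Psi^{(2)}$ and $\pi$, contradicts (ii). Next start two trajectories from i.i.d.\ pairs of colours with law $\pi$. By Lemma~\ref{lem:geometry}, their joint type stays within $o(1)$ of $\pi$ for any fixed time, with high probability. This contradicts (iii).

Suppose $\nu$ is interpretable. Then (ii) follows from Theorem~\ref{thm:equilibria}(b) for $\Psi^{(2)}$ and compactness. For (iii), apply Theorem~\ref{thm:main} to $\Psi^{(2)}$ and argue as for Corollary~\ref{cor:occupation}, letting $\delta\to0$ as well. Any limit of occupation measures is invariant and is supported on couplings of $\nu$ with itself. By bounded convergence, it is the point mass at the diagonal coupling.
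\end{proof}

\section{Algorithms}\label{sec:algorithms}

Fix a fixed point $\nu$. With probability one, the rule maps $\Sigma_\nu^k$ into $\Sigma_\nu$. Let $\omega=(\omega_1,\dots,\omega_k)$ have i.i.d.\ entries of law $\nu$, and let $\omega^{i\to a}$ be $\omega$ with its $i$th entry replaced by $a$. For functions $h$ on $\Sigma_\nu^2$ that vanish on the diagonal, define
\[
  \Mm h(a,b)=\E\sum_{i=1}^kh\bigl(A(\omega^{i\to a}),A(\omega^{i\to b})\bigr).
\]
Let $h_0(a,b)=\1\{a\ne b\}$. In the coloured tree, the children hanging off the path from the root to a given vertex have independent colours with law $\nu$. So $\Mm^mh_0(a,b)$ is the expected number of vertices at level~$m$ where colours $a$ and $b$ lead to different colours at the root. Consequently
\[
  \max_{a,b}\Mm^mh_0(a,b)\le\E\ell_m\le\sum_{a,b}\Mm^mh_0(a,b).
\]
As $\Mm$ preserves nonnegativity, the left side is the norm of $\Mm^m$ on $\ell^\infty$. Thus $\rho$ is the spectral radius of $\Mm$.

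\subsection{Subcritical and critical pivot trees}

\begin{proof}[Proof of Theorem~\ref{thm:algorithms}(a)]
We may assume $\eps<1$. Independently \emph{clamp} each vertex with probability $\eps/2$, replacing its rule by a constant colour drawn from $\nu$. Draw $x_0$ independently, with i.i.d.\ entries of law $\nu$. Run the clamped network for $m$ steps and output $x_m$. A defect of $x_m$ in the original network is either clamped or satisfies $x_m(v)\ne x_{m+1}(v)$.

Consider the same procedure on the Galton--Watson tree. Clamping keeps $\nu$ fixed, so every $x_t(v)$ has law $\nu$. At the root, $x_m$ and $x_{m+1}$ come from applying the same clamped recursion to the colourings $x_0$ and $x_1$ of level~$m$. Given the rules and clamps above that level, these two colourings are independent, and each is i.i.d.\ with law $\nu$.

Pass from one to the other a vertex at a time. Every intermediate colouring is again i.i.d.\ with law $\nu$, and a change reaches the root only if none of the $m$ ancestors is clamped. Hence $x_m$ and $x_{m+1}$ differ at the root with probability at most
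\[
  (1-\eps/2)^m\max_{a,b}\Mm^mh_0(a,b).
\]
Since $\rho\le1$, we can choose $m$ to make this less than $\eps/2$.

The explorations of two vertices of the network converge in law to independent trees. By Chebyshev's inequality, $x_m$ is a $(\nu,\eps)$-equilibrium with high probability. The output at $v$ depends only on the seed and on the data in its exploration to depth $m$. That exploration has bounded expected size, so $\Ins(r)=O(r)$.
\end{proof}

\subsection{Supercritical pivot trees}
Assume now that $\rho>1$. We first find a distance between colours that the rule expands. Write $\pi(h)$ for the mean of $h$ under $\pi$.

\begin{lemma}\label{lem:expand}
There are a pseudometric $h$ on $\Sigma_\nu$ with maximum $1$, and constants $\rho'>1$ and $0<\beta<\nu^{\otimes2}(h)$, with the following property. Every coupling $\pi$ of $\nu$ with itself that has $\pi(h)\le\beta$ satisfies $\Psi^{(2)}(\pi)(h)\ge\rho'\pi(h)$.
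\end{lemma}

\begin{proof}
The operator $\Mm$ maps pseudometrics to pseudometrics. For $z>\rho$, the pseudometric $h_z=\sum_mz^{-m}\Mm^mh_0$ satisfies $\Mm h_z=z(h_z-h_0)$. Its maximum tends to infinity as $z\downarrow\rho$, because $\max\Mm^mh_0\ge\rho^m$. Normalising and taking a subsequential limit, we get a pseudometric $h$ with maximum $1$ and $\Mm h=\rho h$.

Call $a$ and $b$ equivalent if $h(a,b)=0$. In that case $\Mm h(a,b)=0$. So, almost surely, replacing an argument of $A$ by an equivalent colour replaces the value by an equivalent colour, whatever colours of $\Sigma_\nu$ the other arguments have.

Let $(a_i,b_i)$ be i.i.d.\ with law $\pi$, and let $\xi=\pi(h>0)/\min_{a\in\Sigma_\nu}\nu(a)$. Then $\xi=O(\pi(h))$, and we may assume $\xi<1$. For each colour $a$,
\[
  \P[a_j=a,\ h(a_j,b_j)=0]\ge(1-\xi)\nu(a).
\]
Consider the disjoint events that the $i$th pair is the only inequivalent one. On such an event, we can replace $b_j$ by $a_j$ for all $j\ne i$ without changing the distance between the two values of $A$. Therefore
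\[
  \Psi^{(2)}(\pi)(h)\ge\sum_{a,b}\pi(a,b)\,\E\sum_{i=1}^k(1-\xi)^{k-1}h\bigl(A(\omega^{i\to a}),A(\omega^{i\to b})\bigr).
\]
As $\xi\downarrow0$, each of these finitely many expectations increases to $\Mm h(a,b)=\rho h(a,b)$. Any $\rho'\in(1,\rho)$ therefore works for small enough $\beta$.
\end{proof}

Extend $h$ to a pseudometric on $\Sigma$ by identifying the colours outside $\Sigma_\nu$ with one fixed colour of $\Sigma_\nu$. Put $d_h(x,x')=\frac1n\sum_vh(x(v),x'(v))$, so that $d_h\le d$. The next lemma is the overlap gap.

\begin{lemma}\label{lem:gap}
There are $\eps,c_0>0$ such that for all large $n$ and each $r\in[0,1]$, the following holds with probability at least $1-e^{-c_0n}$. If $x$ and $x'$ are $(\nu,\eps)$-equilibria of $G$ and $G^r$ respectively, then $d_h(x,x')\notin[\beta/2,\beta]$. If also $r\ge1/2$, then $d_h(x,x')>\beta$.
\end{lemma}

\begin{proof}
Let $\Phi$ update the first colouring of a pair by $G$ and the second by $G^r$. If the pair has joint type $\pi$, with marginals $\pi'$ and $\pi''$, then the entries of its image are i.i.d.\ with law
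\[
  \Theta_r(\pi)=(1-r)\Psi^{(2)}(\pi)+r\,\Psi(\pi')\otimes\Psi(\pi'').
\]
Suppose that $\pi'=\pi''=\nu$ and $\pi(h)\le\beta$. By Lemma~\ref{lem:expand},
\[
  \Theta_r(\pi)(h)\ge(1-r)\rho'\pi(h)+r\,\nu^{\otimes2}(h).
\]
This exceeds $\pi(h)$ unless $r=0$ and $\pi(h)=0$.

Now consider the compact set of pairs $(r,\pi)$ such that $\pi(h)\le\beta$ and either $\pi(h)\ge\beta/2$ or $r\ge1/2$. On this set, the continuous function
\[
  \abs{\pi'-\nu}+\abs{\pi''-\nu}+\abs{\pi-\Theta_r(\pi)}
\]
has no zero, so it exceeds $2\eps_1$ for some $\eps_1>0$. Apply Lemma~\ref{lem:static} with $S=\Sigma^2$ and accuracy $\eps_1$ to obtain $\delta$ and $c_0$. Take $\eps=\min(\eps_1,\delta)/2$. On the event given by that lemma, the function is at most $2\eps_1$ at the joint type of $x$ and $x'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithms}(b)]
Take $\eps$ and $c_0$ from Lemma~\ref{lem:gap}, and let $C=\max(2,12/c_0)$ and $c=\beta/4$. Suppose that $\Ins(r)<cp^2$.

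Call a pair of networks \emph{good} for a given seed if the algorithm succeeds on both and its two outputs are within distance $\beta/2$. The operator that redraws vertices is positive semidefinite and fixes constants. So the algorithm succeeds on both $G$ and $G^r$ with probability at least $p^2$. By Markov's inequality, $(G,G^r)$ is good with probability at least $p^2/2$.

Let $m=2\lceil1/(2r)\rceil$. Let $G_0,\dots,G_m$ be the stationary Markov chain in which each step redraws each vertex with probability $r$. For a fixed seed, the operator
\[
  Qf(G)=\E\bigl[\1\{(G,G^r)\text{ is good}\}f(G^r)\bigm|G\bigr]
\]
is self-adjoint on $L^2$. All $m$ steps of the chain are good with probability $\langle\1,Q^m\1\rangle$. Since $m$ is even, the spectral theorem and Jensen's inequality bound this below by $\langle\1,Q\1\rangle^m$. After averaging over the seed and applying Jensen's inequality again, all steps are good with probability at least $(p^2/2)^m$.

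Each pair $(G_0,G_j)$ is distributed as $(G,G^{r_j})$, with $r_j=1-(1-r)^j$, and $r_m\ge1/2$. If all steps are good, then $d_h(\Aa(G_0),\Aa(G_j))$ starts at $0$ and changes by at most $\beta/2$ at each step. So it either visits $[\beta/2,\beta]$ or ends below $\beta/2$. In both cases the conclusion of Lemma~\ref{lem:gap} fails for some $j$, and hence
\[
  (p^2/2)^m\le me^{-c_0n}.
\]
On the other hand, $m\le3/r\le3n$, and $m\log(2/p^2)\le6\log(2/p)/r=6n/C\le c_0n/2$. This is a contradiction for large $n$.
\end{proof}

\begin{remark}\label{rmk:degree}
Suppose $f(G)\in\mathbb R^{n\times\Sigma}$ has $\E\norm{f}_2^2=O(n)$, and each entry is a sum of square-integrable functions of the data of at most $m$ vertices. The Efron--Stein decomposition gives $\E\norm{f(G)-f(G^r)}_2^2\le2mr\,\E\norm{f}_2^2$. Round $f$ to a colouring by adding independent uniform noise of a fixed width to its entries and choosing the largest entry at each vertex. The resulting algorithm has $\Ins(r)=O(\sqrt{mr})$. If $\rho>1$ and $m=o(n)$, its success probability therefore tends to $0$.

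Theorem~\ref{thm:algorithms}(b) is not a lower bound on the running time of all algorithms. For parity rules, Gaussian elimination is fast and unstable.
\end{remark}

\section{Applications of the main results}\label{sec:examples}

We use the fact that every invariant probability measure of an increasing continuous map of an interval is carried by its fixed points.

\begin{example}[The at-least-two rule]
Let $\lambda>\lambdacrit$. By Corollary~\ref{cor:occupation}, every trajectory has density close to one of the three solutions of \eqref{eq:two} for most of any long time interval. By Theorem~\ref{thm:equilibria}, each of the three is the density of a set with $O(\sqrt{n\log n})$ defects.

The outer solutions are interpretable, and the middle one has $\rho>1$ \cite[Section~5.1]{JPS}. So the outer solutions describe essentially unique sets that local algorithms can find. The middle solution describes sets that exist, are far from unique, and are out of reach of stable algorithms.
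\end{example}

\begin{example}[Kernels]
Give each vertex $\Poi(\lambda)$ inputs, and let it take colour~$1$ exactly when none of them has colour~$1$. An equilibrium is then a \emph{kernel} of the directed graph: an independent set containing an input of every vertex outside it. There is a single fixed point, and it has $\rho>1$ exactly when $\lambda>e$ \cite[Example~5.7]{JPS}.

So kernels with $O(\sqrt{n\log n})$ defects exist with high probability for every $\lambda$. For $\lambda\le e$, local algorithms achieve any positive proportion of defects. For $\lambda>e$, there is a positive proportion that no local algorithm, and no polynomial of degree $o(n)$ as in Remark~\ref{rmk:degree}, can achieve.
\end{example}

\begin{example}[Kauffman networks]\label{ex:kauffman}
Let $\Sigma=\{0,1\}$, fix the arity $k$, and let the $2^k$ entries of the truth table of $A$ be i.i.d., equal to $1$ with probability $p\in(0,1)$. Then $\Psi$ is constant and $\rho=2kp(1-p)$. If $\pi$ gives mass $z$ to unequal pairs, then $\Psi^{(2)}(\pi)$ gives them mass
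\[
  \phi(z)=2p(1-p)\bigl(1-(1-z)^k\bigr).
\]
This is the map of Derrida and Pomeau. By Theorem~\ref{thm:main}, the distance between any two trajectories follows $\phi$ at almost every step of every long time interval.

The map $\phi$ is increasing and concave, with $\phi'(0)=\rho$. If $\rho\le1$, its only fixed point is $0$. Then by Corollary~\ref{cor:occupation}, any two trajectories nearly coincide most of the time. If $\rho>1$, there is one more fixed point $z_*$, and any two trajectories are at distance close to $0$ or close to $z_*$ most of the time. For instance, $z_*=(3-\sqrt5)/2$ when $k=3$ and $p=1/2$. This applies to trajectories on any two attractors, and to a single attractor compared with itself at any time lag.

Finally, Theorem~\ref{thm:algorithms} shows that the boundary $2kp(1-p)=1$ between order and chaos is also the exact threshold for finding near-equilibria by stable algorithms.
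\end{example}

\section{Further questions}\label{sec:questions}

Theorem~\ref{thm:main} allows rare exceptional steps, at which a trajectory could move from one invariant regime of $\Psi$ to another. In Example~\ref{ex:kauffman} with $\rho>1$, we do not prove that two independently started trajectories stay at distance $z_*$ for an exponentially long time. Nor do we prove that a typical trajectory ends on an exponentially long cycle. Both are expected, and both seem to need control on a finer scale than ours.

Our proof gives a very large $L$, through the iteration $M\mapsto M^+$. Is $L$ polynomial in $1/\eps$? We would also like to know when the number of defects in Theorem~\ref{thm:equilibria}(a) can be taken bounded in probability.

The results do not carry over unchanged to message passing on undirected graphs, where opposite messages along an edge can cooperate. For example, on a cubic graph let each message be the parity of the two messages feeding it. Then $\Psi(p)=2p(1-p)$ has fixed points $0$ and $1/2$, but the complement of a perfect matching is an equilibrium of density $2/3$. Which fixed points are realised on undirected random graphs? In particular, does the middle solution of \eqref{eq:two} describe a subgraph of the $3$-core of an Erd\H{o}s--R\'enyi graph?

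\begin{thebibliography}{99}

\bibitem{AB}
D.~J. Aldous and A.~Bandyopadhyay, \emph{A survey of max-type recursive distributional equations}, Ann. Appl. Probab. \textbf{15} (2005), 1047--1110.

\bibitem{AFKS}
N.~Alon, E.~Fischer, M.~Krivelevich, and M.~Szegedy, \emph{Efficient testing of large graphs}, Combinatorica \textbf{20} (2000), 451--476.

\bibitem{BS}
\'A.~Backhausz and B.~Szegedy, \emph{On large-girth regular graphs and random processes on trees}, Random Structures Algorithms \textbf{53} (2018), 389--416.

\bibitem{Bowen}
L.~Bowen, \emph{The ergodic theory of free group actions: entropy and the $f$-invariant}, Groups Geom. Dyn. \textbf{4} (2010), 419--432.

\bibitem{CD}
S.~Chatterjee and R.~Durrett, \emph{Persistence of activity in threshold contact processes, an ``annealed approximation'' of random Boolean networks}, Random Structures Algorithms \textbf{39} (2011), 228--246.

\bibitem{CKPZ}
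A.~Coja-Oghlan, F.~Krzakala, W.~Perkins, and L.~Zdeborov\'a, \emph{Information-theoretic thresholds from the cavity method}, Adv. Math. \textbf{333} (2018), 694--795.

\bibitem{CLPWZ}
L.~Correale, M.~Leone, A.~Pagnani, M.~Weigt, and R.~Zecchina, \emph{Core percolation and onset of complexity in Boolean networks}, Phys. Rev. Lett. \textbf{96} (2006), 018101.

\bibitem{CT}
T.~M. Cover and J.~A. Thomas, \emph{Elements of information theory}, second ed., Wiley, 2006.

\bibitem{DP}
B.~Derrida and Y.~Pomeau, \emph{Random networks of automata: a simple annealed approximation}, Europhys. Lett. \textbf{1} (1986), 45--49.

\bibitem{DW}
B.~Derrida and G.~Weisbuch, \emph{Evolution of overlaps between configurations in random Boolean networks}, J. Physique \textbf{47} (1986), 1297--1303.

\bibitem{Frieze}
A.~M. Frieze, \emph{On the independence number of random graphs}, Discrete Math. \textbf{81} (1990), 171--175.

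\bibitem{GJW}
D.~Gamarnik, A.~Jagannath, and A.~S. Wein, \emph{Hardness of random optimization problems for Boolean circuits, low-degree polynomials, and Langevin dynamics}, SIAM J. Comput. \textbf{53} (2024), 1--46.

\bibitem{GS}
D.~Gamarnik and M.~Sudan, \emph{Limits of local algorithms over sparse random graphs}, Ann. Probab. \textbf{45} (2017), 2353--2376.

\bibitem{HN}
H.~J. Hilhorst and M.~Nijmeijer, \emph{On the approach of the stationary state in Kauffman's random Boolean network}, J. Physique \textbf{48} (1987), 185--191.

\bibitem{HS}
B.~Huang and M.~Sellke, \emph{Strong low degree hardness for stable local optima in spin glasses}, arXiv:2501.06427, 2025.

\bibitem{JPS}
T.~Johnson, M.~Podder, and F.~Skerman, \emph{Random tree recursions: which fixed points correspond to tangible sets of trees?}, Random Structures Algorithms \textbf{56} (2020), 796--837; arXiv:1808.03019.

\bibitem{Kauffman}
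S.~A. Kauffman, \emph{Metabolic stability and epigenesis in randomly constructed genetic nets}, J. Theoret. Biol. \textbf{22} (1969), 437--467.

\bibitem{LC}
T.~\L uczak and J.~E. Cohen, \emph{Stability of vertices in random Boolean cellular automata}, Random Structures Algorithms \textbf{2} (1991), 327--334.

\bibitem{Lynch}
J.~F. Lynch, \emph{On the threshold of chaos in random Boolean cellular automata}, Random Structures Algorithms \textbf{6} (1995), 239--260.

\bibitem{MSS}
T.~Mach, A.~Sturm, and J.~M. Swart, \emph{A new characterization of endogeny}, Math. Phys. Anal. Geom. \textbf{21} (2018), Paper No.~30.

\bibitem{MTBD}
S.~Marcus, A.~M. Turner, G.~Bunin, and B.~Derrida, \emph{Fixed points of Boolean networks with sparse connections}, preprint, 2026.

\bibitem{Montanari}
A.~Montanari, \emph{Estimating random variables from random sparse observations}, Eur. Trans. Telecommun. \textbf{19} (2008), 385--403.

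\bibitem{RT}
P.~Raghavendra and N.~Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proceedings of the 23rd ACM--SIAM Symposium on Discrete Algorithms, 2012, pp.~373--387.

\bibitem{Tao}
T.~Tao, \emph{Szemer\'edi's regularity lemma revisited}, Contrib. Discrete Math. \textbf{1} (2006), 8--28.

\bibitem{Warren}
J.~Warren, \emph{Dynamics and endogeny for recursive processes on trees}, arXiv:math/0506038, 2005.

\end{thebibliography}

\end{document}
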